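\documentclass[envcountsame,envcountreset,envcountsect]{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\FO}{\mathsf{FO}}
\newcommand{\LangFO}{\mathcal{FO}}
\newcommand{\VarFO}{\mathbf{FO}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\JJ}{\mathbf{J}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\XX}{\mathsf{X}}
\newcommand{\YY}{\mathsf{Y}}
\newcommand{\gR}{\mathrel{\mathcal{R}}}
\newcommand{\gL}{\mathrel{\mathcal{L}}}
\newcommand{\RIGHT}{\mathrel{\triangleright}}
\newcommand{\LEFT}{\mathrel{\triangleleft}}
\newcommand{\Alpha}{\mathsf{alph}}
\newcommand{\underR}{\underline{R}}
\newcommand{\inv}{^{-1}}
\newcommand{\malcev}{\mathbin{\text{\textcircled{\scriptsize m}}}}

\begin{document}

\title{$\FO^2$ quantifier alternation over words\\ via one-sided markings}
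\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{$\FO^2$ quantifier alternation via one-sided markings}
\institute{}
\maketitle

\begin{abstract}
    Kufleitner and Weil proved that the quantifier alternation
    hierarchy within $\FO^2[<]$ is interwoven with the hierarchies
    defined by condensed rankers.  We give a short proof of this
    theorem, directly from the definitions.  The innermost block of
    quantifiers can be evaluated by marking a word from the left and
    then from the right, and each kind of marking preserves the levels
    of one of the two ranker hierarchies, from level 2 on.  The proof
    uses no games, no comparison of ranker positions and no semigroup
    theory.  We then derive the algebraic form of the theorem, as well
    as the known exact description and decidability of each level.
\end{abstract}

First-order logic is a basic tool for specifying properties of finite
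words, and one would like to know which resources a given property
requires.  Two such resources are the number of variables and the
number of quantifier alternations.  This paper is about their
combination: the class $\LangFO^2_m$ of languages definable in
$\FO[<]$ with two variables and at most $m$ blocks of quantifiers.

Th\'erien and Wilke \cite{TW98} gave an effective characterization of
two-variable logic as a whole.  Weis and Immerman \cite{WI09}
described its alternation levels by means of rankers, the turtle
programs of \cite{STV01}.  Kufleitner and Weil \cite{KW09} then used
condensed rankers to define decidable classes $\calR_m$ and $\calL_m$,
and their main theorem states that
\[
  \calR_m \cup \calL_m \;\subseteq\; \LangFO^2_m \;\subseteq\;
  \calR_{m+1} \cap \calL_{m+1}.
\]
Their proof, given in full in \cite[Theorem 5.1]{KW12a}, has three
stages: the theorem of Weis and Immerman, a version of that theorem
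for condensed rankers, and a technical induction on the relative
positions of pairs of rankers.  They later proved that the second
containment is an equality \cite{KW12b}, quoting the above theorem for
one direction.

Two other approaches are closely related to ours.  Straubing
\cite{Str11} described $\LangFO^2_m$ by iterated block products, and
Krebs and Straubing \cite{KS17} turned this description into
identities, using finite categories.  Place \cite{Pla22} developed a
theory of mixed polynomial closure, and showed that this operator
climbs both the alternation hierarchy and the hierarchies built with
deterministic and co-deterministic products.  His results cover many
signatures, while we consider only the linear order.

Our proof rests on one elementary operation.  A \emph{left marking}
adds a bit to each position of a word, telling whether some letter
from a given set occurs to its left.  Right markings are symmetric.
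For $m \ge 2$, the class $\calR_m$ is closed under inverse left
markings, and $\calL_m$ under inverse right markings.  Moreover, a
language in $\LangFO^2_m$ comes from a language in $\LangFO^2_{m-1}$
by inverse right markings followed by inverse left markings.  By
induction we start in $\calL_m$.  The right markings leave us in
$\calL_m \subseteq \calR_{m+1}$, and the left markings leave us in
$\calR_{m+1}$.  This replaces all three stages of the original proof.
The other containment is obtained by relativizing quantifiers.

Treating the innermost block as a relabeling is Straubing's idea
\cite{Str11}, and climbing both hierarchies with a single two-sided
step is the outline of \cite{Pla22}.  The facts on rankers in
Section~\ref{sec: congruences} are due to Kufleitner and Weil, and we
reprove them.  Our contribution is to split the relabeling into
markings, each of which requires just one cut in the word.  The proof
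of the theorem ends in Section~\ref{sec: connection} and relies on no
outside result.  The rest of the paper deals with pseudovarieties and
decidability.

%%%%%%%%%%%%
\section{A combinatorial approach to $\FO^2_m$}

Alphabets are finite, and $\Alpha(u)$ is the set of letters of a word
$u \in A^*$.  A \emph{subword} of $u$ is a subsequence of $u$.  If
$a \in \Alpha(u)$, the \emph{$a$-left factorization} of $u$ is
$u = u_-au_+$ with $a \notin \Alpha(u_-)$.  The \emph{dual} of a
definition or statement is obtained by exchanging left and right.  We
use duals freely.

Formulas of $\FO^2$ use the variables $x$ and $y$, the order $<$, the
letter predicates $\mathbf a$ ($a \in A$) and the constants $\top$ and
$\bot$.  Negations are always pushed down to the atomic formulas.  A
formula is in $\FO^2_m$ if, along each path of its parsing tree, the
quantifiers form at most $m$ \emph{blocks}, that is, maximal runs of
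$\exists$ or of $\forall$.  The class $\LangFO^2_m$ of languages
defined by $\FO^2_m$-sentences is closed under Boolean operations and
under mirror image.  A formula without $\forall$ is called
\emph{existential}.

%%%%%%%%%%%%
\subsection{Subwords and logic}

For $w \in A^*$, let $P_w(x)$ (resp.\ $S_w(x)$) express that $w$ is a
subword of the prefix strictly before $x$ (resp.\ the suffix strictly
after $x$).  These are existential $\FO^2$-formulas, since
$P_\varepsilon(x) = \top$ and
\begin{equation}\label{eq: P}
  P_{wb}(x) \;=\; \exists y\, (y < x \land \mathbf b(y) \land P_w(y)),
\end{equation}
and dually for $S_w$.  A \emph{subword condition} is a Boolean
combination of formulas $\mathbf a(x)$, $P_w(x)$ and $S_w(x)$.  It
lies in $\FO^2_1$.  The next two lemmas are standard; see
\cite{Str11} and \cite{KL13} for similar arguments in this setting.

\begin{lemma}\label{lem: one block}
    The truth of an $\FO^2_1$-sentence in a word depends only on its
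    subwords up to some fixed length.  Every $\FO^2_1$-formula
    $\psi(x)$ is equivalent to a subword condition.
\end{lemma}

\begin{proof}
An $\FO^2_1$-formula is a Boolean combination of existential ones, so
consider an existential formula with $k$ quantifiers.  If it is true,
it remains true when letters are inserted.  It also remains true when
we delete all positions except at most $k$ witnesses and the value of
the free variable, if there is one.  So the truth of a sentence depends
only on the subwords of length at most $k$.  The truth of $\psi(x)$
depends only on the letter at $x$ and on the subwords of length at
most $k$ on each side of $x$.  \qed
\end{proof}

For a formula $g(x)$, let $u|g$ be the subword of $u$ formed by the
positions satisfying $g$.

\begin{lemma}\label{lem: relativize}
    Let $L \in \LangFO^2_m$ and $g(x) \in \FO^2_1$.  The set of words
    $u$ such that $u|g \in L$ is in $\LangFO^2_{m+1}$.  It is in
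    $\LangFO^2_m$ if $g$ is existential.
\end{lemma}

\begin{proof}
In a sentence defining $L$, replace each $\exists x\,\psi$ by
$\exists x\,(g(x) \land \psi)$ and each $\forall x\,\psi$ by
$\forall x\,(\neg g(x) \lor \psi)$.  Do the same for $y$, exchanging
the two variables in $g$.  A path that enters a copy of $g$ or of
$\neg g$ ends there, so it gains at most one block.  If $g$ is
existential it gains none, because the quantifiers of the copy are of
the same kind as the quantifier just above it.  \qed
\end{proof}

%%%%%%%%%%%%
\subsection{Condensed rankers}

A \emph{ranker} is a non-empty sequence of instructions $\XX_a$ (move
to the next $a$) and $\YY_a$ (move to the previous $a$).  It is run
from the left end of a word if it starts with an $\XX$, and from the
right end otherwise.  Its \emph{depth} is its length, and its
\emph{blocks} are its maximal runs of $\XX$'s or of $\YY$'s.

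A ranker is \emph{condensed} on $u$ if it can be run on $u$ without
ever returning to or crossing a position visited earlier.  In
\cite{KW09} this is expressed by a chain of nested intervals.  Reading
that chain one interval at a time gives the form that we use.  If
$a \notin \Alpha(u)$, no ranker starting with $\XX_a$ is condensed on
$u$.  Otherwise, let $u = u_-au_+$ be the $a$-left factorization.
Then $\XX_a$ is condensed on $u$, and
\begin{equation}\label{eq: condensed}
  \XX_as \text{ is condensed on } u \iff
  \begin{cases}
    s \text{ is condensed on } u_+ & \text{if $s$ starts with an $\XX$,}\\
    s \text{ is condensed on } u_- & \text{if $s$ starts with a $\YY$.}
  \end{cases}
\end{equation}
The rules for $\YY_a$ are dual.  Let $L_c(r)$ be the set of words on
which $r$ is condensed.

Let $\underR^\XX_m$ be the set of rankers that have fewer than $m$
blocks, or have $m$ blocks and start with an $\XX$.  The class
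$\calR_m$ consists of the Boolean combinations of the languages
$L_c(r)$ with $r \in \underR^\XX_m$.  We write $u \RIGHT_{m,n} v$ if
the same rankers of $\underR^\XX_m$ of depth at most $n$ are condensed
on $u$ and on $v$.\footnote{In \cite{KW09}, the depth bound is one
less for rankers with fewer than $m$ blocks.  This does not affect
$\calR_m$.}  This equivalence has finite index, and a language is in
$\calR_m$ if and only if it is a union of $\RIGHT_{m,n}$-classes for
some $n$.  The duals of these notions are $\underR^\YY_m$, $\calL_m$
and $\LEFT_{m,n}$.

The following facts are immediate.  Both $\RIGHT_{1,n}$ and
$\LEFT_{1,n}$ say that two words have the same subwords of length at
most $n$.  The relation $\RIGHT_{m,n}$ gets finer as $m$ or $n$ grows,
and for $n \ge 1$ it relates only words with the same letters.
Finally, $u \RIGHT_{m+1,n} v$ implies $u \LEFT_{m,n} v$, so that
$\calL_m \subseteq \calR_{m+1}$.

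%%%%%%%%%%%%
\subsection{A reminder on varieties and pseudovarieties}\label{sec: varieties}

This material is not needed before Section~\ref{sec: pseudovarieties}.
A \emph{pseudovariety} is a class of finite monoids closed under finite
products, submonoids and quotients.  The languages whose syntactic
monoid lies in a given pseudovariety form a \emph{variety of
languages}, and this correspondence is an isomorphism of lattices
(Eilenberg's theorem, see \cite{Pin86}).

In a finite monoid $M$, we write $s \gR t$ if $sM = tM$, and $s \gL t$
if $Ms = Mt$.  Let $\JJ$ be the pseudovariety of monoids in which both
relations are trivial.  Simon's theorem \cite{Sim75} states that, for
an onto morphism $\gamma\colon A^* \to M$, we have $M \in \JJ$ if and
only if $\gamma$ is constant on the $\RIGHT_{1,n}$-classes for some
$n$.

Each $s \in M$ acts on $M$ by the partial map $z \mapsto zs$, defined
when $zs \gR z$.  The kernel of this action is a congruence
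$\sim_\KK$.  Thus $s \sim_\KK t$ means that $zs = zt$ whenever
$zs \gR z$ or $zt \gR z$.\footnote{The usual definition tests only
idempotents $z$.  The relation is the same: if $z = zss'$, the
idempotent power $e$ of $ss'$ satisfies $ze = z$ and $es \gR e$.}  Its
dual is $\sim_\DD$.  If $\VV$ is a pseudovariety, then so is the class
of all $M$ with $M/{\sim_\KK} \in \VV$: it is the Mal'cev product
$\KK \malcev \VV$ \cite[Theorem 4.6.50]{RS09}.  Dually we have
$\DD \malcev \VV$.  Let
\[
  \RR_1 = \LL_1 = \JJ, \qquad \RR_{m+1} = \KK \malcev \LL_m, \qquad
  \LL_{m+1} = \DD \malcev \RR_m.
\]
Membership in these pseudovarieties is decidable, by their definition.
It is classical that $\RR_2$ and $\LL_2$ consist of the
$\mathcal R$-trivial and the $\mathcal L$-trivial monoids
respectively, so that $\RR_2 \cap \LL_2 = \JJ$ \cite{Pin86}.

%%%%%%%%%%%%
\section{Main results}

%%%%%%%%%%%%
\subsection{Condensed rankers determine congruences}\label{sec: congruences}

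We need three facts about rankers, all of which can be found in
\cite[Section 3]{KW12a}.

\begin{lemma}\label{lem: prefix}
    Let $p$ be a prefix of $u$, and let $r$ be a ranker with first
    block $\XX_{b_1} \cdots \XX_{b_k}$.  Then $r$ is condensed on $p$
    if and only if $r$ is condensed on $u$ and $b_1 \cdots b_k$ is a
    subword of $p$.
\end{lemma}

\begin{proof}
If $b_1 \cdots b_k$ is not a subword of $p$, both sides are false.
Otherwise $p$ has a prefix $p_1b_1 \cdots p_kb_k$ with
$b_i \notin \Alpha(p_i)$ for each $i$.  By \eqref{eq: condensed},
both sides then say that the rest of $r$ is empty or is condensed on
$p_k$.  \qed
\end{proof}

\begin{lemma}\label{lem: cut}
    Let $m \ge 2$ and $u \RIGHT_{m,n+1} v$, and let $u = u_-au_+$ and
    $v = v_-av_+$ be $a$-left factorizations.  Then
    $u_- \RIGHT_{m,n} v_-$ and $u_+ \RIGHT_{m,n} v_+$.
\end{lemma}

\begin{proof}
Let $r \in \underR^\XX_m$ have depth at most $n$.  By
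\eqref{eq: condensed}, Lemma~\ref{lem: prefix} and its dual, $r$ is
condensed on $u_-$ (resp.\ $u_+$) if and only if the rankers listed in
the corresponding entry below are condensed on $u$.
\[
  \begin{array}{c|c|c}
    \text{\ first block of } r\ & u_- & u_+ \\ \hline
    \XX_{b_1} \cdots \XX_{b_k}
      & \ r \text{ and } \XX_a\YY_{b_k} \cdots \YY_{b_1}\ & \XX_ar \\
    \YY_{b_1} \cdots \YY_{b_k}
      & \XX_ar & \ r \text{ and } \XX_a\XX_{b_k} \cdots \XX_{b_1}
  \end{array}
\]
The same holds for $v$.  All the listed rankers have depth at most
$n+1$, and they lie in $\underR^\XX_m$ since $m \ge 2$.  \qed
\end{proof}

\begin{corollary}\label{cor: congruence}
    For all $m \ge 1$ and $n \ge 0$, the relations $\RIGHT_{m,n}$ and
    $\LEFT_{m,n}$ are congruences.
\end{corollary}

\begin{proof}
We use induction on $m+n$, the cases $m = 1$ and $n = 0$ being clear.
Let $u \RIGHT_{m,n} v$ and $u' \RIGHT_{m,n} v'$, and let
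$r \in \underR^\XX_m$ have depth at most $n$.  We show that $r$ does
not distinguish $uu'$ from $vv'$.  If $r$ starts with a $\YY$, this
follows from $uu' \LEFT_{m-1,n} vv'$, which holds by induction.  As
$uu'$ and $vv'$ have the same letters, there remains the case where
$r = \XX_as$ with $s$ non-empty and $a \in \Alpha(uu')$.

The $a$-left factorization of $uu'$ is $u_- \cdot a \cdot u_+u'$ if
$a$ occurs in $u$, and $uu'_- \cdot a \cdot u'_+$ otherwise.  That of
$vv'$ has the same form.  By Lemma~\ref{lem: cut} and induction,
corresponding factors are $\RIGHT_{m,n-1}$-equivalent.  Since
$s \in \underR^\XX_m$ has depth at most $n-1$, we conclude by
\eqref{eq: condensed}.  \qed
\end{proof}

%%%%%%%%%%%%
\subsection{Markings}

For $B \subseteq A$, the \emph{left marking}
$\lambda_B\colon A^* \to (A \times \{0,1\})^*$ appends a bit to each
letter of a word.  The bit is $1$ if some letter of $B$ occurs
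strictly to the left, and $0$ otherwise.  The \emph{right marking}
$\rho_B$ is dual.  Markings can be composed, each one acting on the
alphabet produced by the previous one.

\begin{proposition}\label{prop: closure}
    Let $m \ge 2$.  If $K \in \calR_m$, then
    $\lambda_B\inv(K) \in \calR_m$.  If $K \in \calL_m$, then
    $\rho_B\inv(K) \in \calL_m$.
\end{proposition}

\begin{proof}
By duality, it suffices to show that $u \RIGHT_{m,n+1} v$ implies
$\lambda_B(u) \RIGHT_{m,n} \lambda_B(v)$ for $n \ge 1$.  Let $w^{(i)}$
be the word $w$ with the bit $i$ appended to every letter.  This is a
mere renaming of letters, so it preserves $\RIGHT_{m,n}$.

If $u$ has no letter in $B$, then neither has $v$, and the marked
words are $u^{(0)}$ and $v^{(0)}$.  Otherwise, let $a$ be the leftmost
letter of $u$ that lies in $B$, and take the $a$-left factorizations
of $u$ and $v$.  Lemma~\ref{lem: cut} gives $u_- \RIGHT_{m,n} v_-$ and
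$u_+ \RIGHT_{m,n} v_+$.  In particular $v_-$, like $u_-$, has no
letter in $B$.  By Corollary~\ref{cor: congruence},
\[
  \lambda_B(u) \;=\; u_-^{(0)}\, a^{(0)}\, u_+^{(1)}
  \;\RIGHT_{m,n}\; v_-^{(0)}\, a^{(0)}\, v_+^{(1)} \;=\; \lambda_B(v),
\]
as required.  \qed
\end{proof}

\begin{proposition}\label{prop: last block}
    Let $m \ge 2$ and $L \in \LangFO^2_m$.  Then
    $L = \lambda\inv(\rho\inv(K))$ for some $K \in \LangFO^2_{m-1}$,
    some composition $\lambda$ of left markings and some composition
    $\rho$ of right markings.
\end{proposition}

\begin{proof}
In an $\FO^2_m$-sentence defining $L$, consider each quantifier that
opens an $m$-th block.  The subformula rooted there has one block and
at most one free variable.  Since $m \ge 2$, it lies in the scope of
another quantifier, so we may view it as a formula in one variable
that is bound higher up.  Replace it by an equivalent subword
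condition (Lemma~\ref{lem: one block}).  If the $P_w$ and $S_w$ are
regarded as atomic, the resulting sentence $\varphi$ has at most $m-1$
blocks.

Suppose that the letters of a word already record the value of $P_w$,
as they trivially do for $w = \varepsilon$.  Let $B$ be the set of
marked letters whose $A$-component is $b$ and which record that $P_w$
holds.  By \eqref{eq: P}, the bit added by $\lambda_B$ is the value of
$P_{wb}$.  So some composition $\lambda$ of left markings records all
the $P_w$ occurring in $\varphi$.  Dually, a further composition
$\rho$ of right markings records all the $S_w$.  On
$\rho(\lambda(u))$, each unary predicate of $\varphi$ is a disjunction
of letter predicates.  Substituting these disjunctions in $\varphi$
gives an $\FO^2_{m-1}$-sentence, and we let $K$ be its language.  \qed
\end{proof}

\begin{example}
    The sentence
    $\forall x\,(\neg\mathbf b(x) \lor P_a(x) \lor S_c(x))$ has two
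    blocks.  After one left marking for $a$ and one right marking for
    $c$, it says that the letter $(b,0,0)$ does not occur, which takes
    one block.
\end{example}

%%%%%%%%%%%%
\subsection{Connection with the $\LangFO^2_m$ hierarchy}\label{sec: connection}

\begin{theorem}[Kufleitner and Weil]\label{thm: interwoven}
    For each $m \ge 1$,
    \[
      \calR_m \cup \calL_m \;\subseteq\; \LangFO^2_m \;\subseteq\;
      \calR_{m+1} \cap \calL_{m+1}.
    \]
\end{theorem}

\begin{proof}
For the first containment, we show by induction on the depth of $r$
that $L_c(r) \in \LangFO^2_m$ whenever $r$ has $m$ blocks.  By duality
we may assume that $r$ starts with $\XX_a$.  The language $L_c(\XX_a)$
is defined by $\exists x\,\mathbf a(x)$.  Now let $r = \XX_as$.  On
words containing $a$, the factors in \eqref{eq: condensed} are
\[
  u_+ = u|P_a \qquad\text{and}\qquad
  u_- = u|(\neg\mathbf a \land \neg P_a).
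\]
If $s$ starts with an $\XX$, then $s$ has $m$ blocks and is tested on
$u_+$, which is defined by an existential formula.  If $s$ starts with
a $\YY$, then $s$ has $m-1$ blocks and is tested on $u_-$.  In both
cases, Lemma~\ref{lem: relativize} expresses the test in $\FO^2_m$.
Its conjunction with $\exists x\,\mathbf a(x)$ defines $L_c(r)$.

For the second containment we use induction on $m$.
Lemma~\ref{lem: one block} gives
$\LangFO^2_1 \subseteq \calR_1 \subseteq \calR_2 \cap \calL_2$.  Let
$m \ge 2$ and $L \in \LangFO^2_m$, and write
$L = \lambda\inv(\rho\inv(K))$ as in
Proposition~\ref{prop: last block}.  By induction $K \in \calL_m$.
Proposition~\ref{prop: closure} now gives
\[
  \rho\inv(K) \in \calL_m \subseteq \calR_{m+1},
  \qquad\text{and then}\qquad
  L = \lambda\inv(\rho\inv(K)) \in \calR_{m+1}.
\]
Dually, $L \in \calL_{m+1}$.  \qed
\end{proof}

\begin{remark}
    The argument sketched in \cite{KW09} also indicates that rankers
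    of depth $2n$ suffice for formulas of quantifier depth $n$.  This
    estimate is not part of the theorem, and our proof does not
    recover it.
\end{remark}

%%%%%%%%%%%%
\subsection{The corresponding pseudovarieties}\label{sec: pseudovarieties}

To state Theorem~\ref{thm: interwoven} for monoids, we must know that
$\calR_m$ corresponds to $\RR_m$.  This is a result of
\cite{KW09,KW12a}.  We include a proof, along the same general lines,
so that nothing below depends on those papers.

Lemma~\ref{lem: prefix} has the following consequence.  Let $p = t^n$
and $\Alpha(w) \subseteq \Alpha(t)$.  Every subword of $pw$ of length
at most $n$ is a subword of $p$, and hence
\begin{equation}\label{eq: power}
  \begin{minipage}{0.8\textwidth}
    a ranker of depth at most $n$ that starts with an $\XX$ is
    condensed on $pw$ if and only if it is condensed on $p$.
  \end{minipage}
\end{equation}
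Fix an onto morphism $\gamma\colon A^* \to M$, with $M$ finite.  For
$m,n \ge 1$, consider the property
\[
  (\ast_{m,n}) \qquad
  u \LEFT_{m,n} v \ \text{ implies }\ \gamma(u) \sim_\KK \gamma(v).
\]

\begin{lemma}\label{lem: alphabet}
    Assume $(\ast_{m,n})$.  If $z\gamma(u) \gR z$ and
    $\Alpha(w) \subseteq \Alpha(u)$, then $z\gamma(w) \gR z$.
\end{lemma}

\begin{proof}
Choose $u'$ with $z\gamma(uu') = z$, and let $p = (uu')^n$.  By
\eqref{eq: power} and its dual, $p \LEFT_{m,n} pwp$.  Therefore
$z = z\gamma(p) = z\gamma(pwp) = z\gamma(w)\gamma(p)$.  \qed
\end{proof}

\begin{proposition}\label{prop: algebra}
    The monoid $M$ is in $\RR_m$ (resp.\ $\LL_m$) if and only if
    $\gamma$ is constant on the classes of $\RIGHT_{m,n}$ (resp.\
    $\LEFT_{m,n}$) for some $n \ge 1$.
\end{proposition}

\begin{proof}
The case $m = 1$ is Simon's theorem.  Assume the statement for $m$.
Applied to $M/{\sim_\KK}$, it shows that $M \in \RR_{m+1}$ if and only
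if $(\ast_{m,n})$ holds for some $n$.

Suppose first that $\gamma$ is constant on the
$\RIGHT_{m+1,n}$-classes.  Let $u \LEFT_{m,n} v$ and
$z\gamma(u) \gR z$.  Choose $u'$ with $z\gamma(uu') = z$, and let
$p = (uu')^n$.  Then $pu \RIGHT_{m+1,n} pv$: rankers starting with an
$\XX$ are covered by \eqref{eq: power}, and the others by
$pu \LEFT_{m,n} pv$ (Corollary~\ref{cor: congruence}).  So
$z\gamma(u) = z\gamma(pu) = z\gamma(pv) = z\gamma(v)$.  Since the
roles of $u$ and $v$ are symmetric, $(\ast_{m,n})$ holds.

Conversely, assume $(\ast_{m,n})$.  We show by induction on $h$ that
$z\gamma(u) = z\gamma(v)$ whenever $|zM| \le h$ and
$u \RIGHT_{m+1,n+h} v$.  This is vacuous for $h = 0$, and it gives the
result for $z = 1$ and $h = |M|$.  If $z\gamma(u) \gR z$, we apply
$(\ast_{m,n})$.  Otherwise, write $u = u_-au_+$, where $u_-$ is the
longest prefix such that $z\gamma(u_-) \gR z$.  By
Lemma~\ref{lem: alphabet}, this is the $a$-left factorization of $u$.
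Let $v = v_-av_+$ be that of $v$.  By Lemma~\ref{lem: cut},
$u_- \LEFT_{m,n} v_-$ and $u_+ \RIGHT_{m+1,n+h-1} v_+$.  The first
relation gives $z\gamma(u_-a) = z\gamma(v_-a)$.  This element $z'$
satisfies $|z'M| < |zM|$, so $z'\gamma(u_+) = z'\gamma(v_+)$ by
induction.  \qed
\end{proof}

With Corollary~\ref{cor: congruence}, this shows that a language is in
$\calR_m$ if and only if its syntactic monoid is in $\RR_m$.  It also
shows that $\RR_m$ is generated by the monoids $A^*/{\RIGHT_{m,n}}$,
which is its definition in \cite{KW09}.  The same holds for $\calL_m$
and $\LL_m$.

%%%%%%%%%%%%
\section{Consequences}

The main application in \cite{KW09} follows at once.

\begin{theorem}\label{thm: one unit}
    For an $\FO^2$-definable language $L$, one can compute an integer
    $m \ge 1$ such that $L \in \LangFO^2_{m+1}$ and
    $L \notin \LangFO^2_k$ for $1 \le k < m$.
\end{theorem}

\begin{proof}
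Compute the least $m \ge 1$ such that the syntactic monoid of $L$ is
in $\RR_{m+1} \cap \LL_{m+1}$.  By Theorem~\ref{thm: interwoven} and
Proposition~\ref{prop: algebra}, it exists and has the stated
properties.  \qed
\end{proof}

The same tools give the equality conjectured in \cite{KW09} and proved
in \cite{KW12b}.  As in \cite{KW12b}, we combine Kl\'{\i}ma's merging
of two factorizations \cite{Kli11} with the substitution of one factor
at a time.  Lemma~\ref{lem: relativize} takes the place of the ranker
comparisons used there to relate corresponding factors.

\begin{theorem}[Kufleitner and Weil]\label{thm: equality}
    For each $m \ge 1$, $\LangFO^2_m = \calR_{m+1} \cap \calL_{m+1}$.
\end{theorem}

\begin{proof}
We show by induction on $m$ that every
$L \in \calR_{m+1} \cap \calL_{m+1}$ is in $\LangFO^2_m$.  For $m = 1$,
the equality $\RR_2 \cap \LL_2 = \JJ$ gives
$L \in \calR_1 \subseteq \LangFO^2_1$.  Let $m \ge 2$, and let
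$\gamma\colon A^* \to M$ be the syntactic morphism of $L$.  By
Proposition~\ref{prop: algebra}, $(\ast_{m,n})$ and its dual hold for
some $n$.  Let $\approx$ be the equivalence generated by
$\RIGHT_{m,n}$ and $\LEFT_{m,n}$.  Its finitely many classes lie in
$\calR_m \cap \calL_m$, hence in $\LangFO^2_{m-1}$.  We claim that
\begin{equation}\label{eq: substitute}
  w \approx w',\quad z\gamma(w) \gR z,\quad \gamma(w')z' \gL z'
  \quad\Longrightarrow\quad z\gamma(w)z' = z\gamma(w')z'.
\end{equation}
Indeed, join $w$ to $w'$ by a chain of $\LEFT_{m,n}$- and
$\RIGHT_{m,n}$-steps.  All words $t$ in the chain have the same
letters, so they satisfy $z\gamma(t) \gR z$ and $\gamma(t)z' \gL z'$
by Lemma~\ref{lem: alphabet} and its dual.  Thus each
$\LEFT_{m,n}$-step preserves $z\gamma(t)$, and each
$\RIGHT_{m,n}$-step preserves $\gamma(t)z'$.

Write $u \equiv v$ if $u$ and $v$ have the same subwords of length at
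most $2|M|$, and $u|g \approx v|g$ for every subword condition $g$
that involves only words of length at most $|M|$.  There are finitely
many such $g$ up to equivalence.  So $\equiv$ has finite index, and
its classes are in $\LangFO^2_m$ by Lemma~\ref{lem: relativize}.  It
remains to show that $u \equiv v$ implies $\gamma(u) = \gamma(v)$.

Reading $u$ from the left, let $a_1, \dots, a_k$ be the letters at
which the $\mathcal R$-class of the image of the prefix changes.
Reading $v$ from the right, let $b_1, \dots, b_\ell$ be the letters at
which the $\mathcal L$-class of the image of the suffix changes.  Then
$k, \ell < |M|$.  By Lemma~\ref{lem: alphabet} and its dual, these
changes occur at the positions visited by
$\XX_{a_1} \cdots \XX_{a_k}$ in $u$ and by
$\YY_{b_1} \cdots \YY_{b_\ell}$ in $v$.

Both rankers can be run on both words.  In either word, let $\alpha_i$
and $\beta_j$ be the successive positions they visit.  Then
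$\alpha_i < \beta_j$ if and only if $a_1 \cdots a_ib_j \cdots b_1$ is
a subword.  Equality requires $a_i = b_j$, and in that case
$\alpha_i \le \beta_j$ if and only if
$a_1 \cdots a_ib_{j-1} \cdots b_1$ is a subword.  So these positions
are interleaved in the same way in $u$ and in $v$, and cutting at all
of them gives
\[
  u = u_0c_1u_1 \cdots c_hu_h, \qquad v = v_0c_1v_1 \cdots c_hv_h
  \qquad (c_1, \dots, c_h \in A).
\]
Now $x > \alpha_i$ is expressed by $P_{a_1 \cdots a_i}(x)$, and
$x \ge \alpha_i$ by
$P_{a_1 \cdots a_i}(x) \lor (\mathbf a_i(x) \land P_{a_1 \cdots a_{i-1}}(x))$.
Comparisons with $\beta_j$ are dual.  Hence $u_i$ and $v_i$ are
defined by the same subword condition, and $u_i \approx v_i$.

By the choice of the cuts, \eqref{eq: substitute} applies to $w = u_i$
and $w' = v_i$, with $z = \gamma(u_0c_1 \cdots u_{i-1}c_i)$ and
$z' = \gamma(c_{i+1}v_{i+1} \cdots c_hv_h)$.  Replacing $u_i$ by $v_i$
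for $i = h, h-1, \dots, 0$ therefore turns $u$ into $v$ without
changing its image under $\gamma$.  \qed
\end{proof}

In particular, $\LangFO^2_m$ is a variety of languages, as is also
known from \cite{Str11}.  Let $\VarFO^2_m$ be its pseudovariety.
Eilenberg's theorem now gives the algebraic form of
Theorem~\ref{thm: interwoven}, sharpened by
Theorem~\ref{thm: equality}.

\begin{corollary}
    For each $m \ge 1$,
    \[
      \RR_m \vee \LL_m \;\subseteq\; \VarFO^2_m \;=\;
      \RR_{m+1} \cap \LL_{m+1}.
    \]
    Each class $\LangFO^2_m$ is decidable, and the integer computed in
    the proof of Theorem~\ref{thm: one unit} is the exact alternation
    level of $L$.
\end{corollary}

\end{document}
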